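# A short proof of the $n\log\log n$ law for the total winding number of a planar random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schapira and Young proved that the expected total winding number of an $n$-step simple random walk on $\mathbb Z^2$, closed by a chord, is asymptotic to $\frac1{2\pi}n\log\log n$. We give a short, self-contained proof that does not use Brownian motion. It rests on the fact that a small complex power of the walk is almost a martingale. The same proof gives an error term $O(n)$ and applies to every centred, nondegenerate planar walk with bounded steps.

## 1. Introduction

Let $S_0=0$ and $S_j=X_1+\dots+X_j$ be a random walk in $\mathbb C$. Join $S_0,S_1,\dots,S_n,S_0$ in order by segments. Let $I_n(z)$ be the index of this loop about $z$, which is defined for almost every $z$. Throughout, $dz$, $dw$ and $du$ denote area.

### Previous results

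Schapira and Young [SY, Theorem 1.1] proved that, for simple random walk on $\mathbb Z^2$,
$$\mathbb E\int_{\mathbb C}|I_n(z)|\,dz\sim\frac1{2\pi}\,n\log\log n .$$
Their proof uses Zaitsev's strong approximation theorem [Z], Werner's estimates for Brownian windings [W], and Spitzer's estimate for the Wiener sausage [S2]. It then decomposes the walk into small, medium and large excursions, each treated by a separate argument.

Their lower bound holds for general bounded steps. Their upper bound uses lattice symmetries. They extend it to the triangular and honeycomb lattices and remark that more general extensions seem difficult [SY, §5]. I know of no other proof of the theorem.

There are several related results. Bélisle [Be] found the limit law of the winding about one point. Sauzedde [Sa] sharpened Werner's Brownian estimates. For simple random walk conditioned to return to the origin, Budd [Bu, Corollary 5] used elliptic functions to compute exactly the expected area of the points of each nonzero index.

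### What is new

Assume that the steps are independent and that, for some constant $b\ge1$,
$$|X_j|\le b,\qquad \mathbb EX_j=\mathbb EX_j^2=0,\qquad \mathbb E|X_j|^2=1. \tag{1}$$
Here $X_j^2$ is the complex square, so the moment conditions say that $X_j$ has mean zero and covariance matrix $\frac12\mathrm{Id}$. Simple random walk, with $X_j$ uniform on $\{\pm1,\pm i\}$, satisfies (1) with $b=1$.

**Theorem.** *Under (1), for all $n\ge3$,*
$$\mathbb E\int_{\mathbb C}|I_n(z)|\,dz=\frac1{2\pi}\,n\log\log n+O(n),$$
*where the implied constant depends only on $b$.*

This contains the theorem of Schapira and Young, adds an error term, and removes the lattice and symmetry assumptions. The main contribution is the proof, which uses no coupling, stopping times, excursions or earlier results on windings. Its tools are Taylor expansion, the mean value property, Cauchy–Schwarz and Doob's maximal inequality.

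### Sources of the ideas

Studying windings through characteristic functions is classical for Brownian motion [S1, CDO]. So is the fact that holomorphic functions of planar Brownian motion are local martingales. Using harmonic functions as approximate martingales for random walks is also standard; see for example [DW]. Formula (3) below is the absolute moment formula used in [vBE], and the proof of (7) is Esseen's smoothing argument [E].

The new step is to compare the $\alpha$-th power continued along the walk with the same power continued along the chord, and to integrate the difference over the point $z$.

## 2. Reduction to two lemmas

Fix $n\ge3$ and write $I=I_n$. All constants $C$, and those implied by $O(\cdot)$, depend only on $b$. Put
$$M=\max_{j\le n}|S_j|,\qquad D=\{z:|z|\le bn\},\qquad \|f\|^2=\mathbb E\int_D|f(z)|^2\,dz .$$
The index vanishes for $|z|>M$, and in particular outside $D$. Expanding the fourth power gives $\mathbb E|S_n|^4\le b^2n+2n^2$. Doob's inequality and Jensen's inequality then give
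$$\mathbb EM^p\le Cn^{p/2}\qquad(0<p\le4). \tag{2}$$

Define
$$F(\alpha)=\mathbb E\int_{\mathbb C}\bigl(1-\cos(2\pi\alpha I(z))\bigr)\,dz .$$
Since $\int_0^\infty(1-\cos 2\pi\alpha k)\,\alpha^{-2}\,d\alpha=\pi^2|k|$, Tonelli's theorem gives
$$\mathbb E\int_{\mathbb C}|I(z)|\,dz=\frac1{\pi^2}\int_0^\infty\frac{F(\alpha)}{\alpha^2}\,d\alpha. \tag{3}$$

**Lemma 1.** *For $0<\alpha\le\frac14$,*
$$F(\alpha)=\frac\pi2\,\alpha n\,\Bigl(1+O\bigl(\sqrt\alpha+n^{-\alpha/2}\bigr)\Bigr).$$

**Lemma 2.** $\|I\|^2\le Cn\log n$.

**Proof of the Theorem.** Since $|I|\le I^2$, Lemma 2 covers the values $n\le e^4$. For larger $n$, put $a=1/\log n<\frac14$ and split the integral in (3) at $a$ and $\frac14$.

For $\alpha<a$, Lemma 2 gives $F(\alpha)\le2\pi^2\alpha^2\|I\|^2\le C\alpha^2n\log n$. This range contributes $O(n)$.

For $\alpha>\frac14$, we have $F(\alpha)\le2\pi\,\mathbb EM^2\le Cn$. This range also contributes $O(n)$.

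In the middle range, Lemma 1 gives
$$\frac1{\pi^2}\int_a^{1/4}\frac{F(\alpha)}{\alpha^2}\,d\alpha
=\frac n{2\pi}\int_a^{1/4}\Bigl(1+O\bigl(\sqrt\alpha+n^{-\alpha/2}\bigr)\Bigr)\frac{d\alpha}\alpha
=\frac n{2\pi}\log\log n+O(n),$$
because $\int_0^{1/4}\alpha^{-1/2}\,d\alpha=1$ and $\int_a^\infty n^{-\alpha/2}\,\frac{d\alpha}{\alpha}=\int_1^\infty e^{-t/2}\,\frac{dt}{t}<\infty$. ∎

## 3. Proof of Lemma 1

Logarithms, arguments and powers of complex numbers take their principal values, and $0^\alpha=0$. Put $W_j=z-S_j$. By Fubini's theorem, for almost every $z$ the loop almost surely avoids $z$, and we consider only such $z$.

Integrating $d\zeta/(\zeta-z)$ along each side of the loop gives
$$\sum_{j=1}^n\operatorname{Log}\Bigl(1-\frac{X_j}{W_{j-1}}\Bigr)=\operatorname{Log}\Bigl(1-\frac{S_n}z\Bigr)+2\pi i\,I(z). \tag{4}$$
Define the powers along the walk and along the chord by
$$Z_k=|z|^\alpha\prod_{j=1}^k\Bigl(1-\frac{X_j}{W_{j-1}}\Bigr)^\alpha,\qquad P=|z|^\alpha\Bigl(1-\frac{S_n}z\Bigr)^\alpha .$$
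Then $Z_0=|z|^\alpha$ and $|Z_k|=|W_k|^\alpha$. By (4),
$$Z_n=P\,e^{2\pi i\alpha I}.$$

We will use one elementary inequality. For $u\ne0$ and $0<\alpha\le\frac14$,
$$|u^\alpha-1|\le\alpha\,|\operatorname{Log}u|\,\max(1,|u|^\alpha)\le C\alpha\bigl(|u|^{1/2}+|u|^{-1/2}\bigr). \tag{5}$$

### Step 1. Along the walk, $Z_k$ is almost a martingale

Conditioning on $X_1,\dots,X_{j-1}$ gives
$$|\mathbb E(Z_j-Z_{j-1})|\le\mathbb E\,g_j(W_{j-1}),\qquad\text{where}\quad g_j(w)=|w|^\alpha\,\bigl|\mathbb E(1-X_j/w)^\alpha-1\bigr| .$$

For $|w|>2b$, expand by the binomial series. The terms of degrees one and two have mean zero by (1), and $\bigl|\binom\alpha k\bigr|\le\alpha$ for $k\ge1$. Hence
$$g_j(w)\le C\alpha|w|^{\alpha-3}\le C\alpha|w|^{-11/4}.$$
For $|w|\le2b$, inequality (5) gives
$$g_j(w)\le C\alpha\,\mathbb E\bigl(|w|^{-1/2}+|w-X_j|^{-1/2}\bigr).$$
Thus $\int_{\mathbb C}g_j\le C\alpha$. Integrating over $z$, using translation invariance of area, and summing over $j$, we obtain
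$$\mathbb E\int_D(Z_n-Z_0)\,dz=O(\alpha n). \tag{A}$$

### Step 2. Along the chord, the integral is explicit

The function $(1-S_n/z)^\alpha$ is holomorphic in $|z|>|S_n|$ and equals $1$ at infinity. So its mean over each circle $|z|=r>|S_n|$ is $1$, and only the disc $|z|<|S_n|$ contributes to $\int_D(P-Z_0)\,dz$. Substituting $z=S_nu$ gives
$$\int_D(P-Z_0)\,dz=c(\alpha)\,|S_n|^{2+\alpha},\qquad c(\alpha)=\int_{|u|<1}|u|^\alpha\bigl((1-1/u)^\alpha-1\bigr)\,du .$$
(Both sides vanish if $S_n=0$.)

The integrand of $c(\alpha)$ is $e^{\alpha\ell_1}-e^{\alpha\ell_0}$, where $\ell_0=\log|u|$ and $\ell_1=\log|1-u|+i\operatorname{Arg}(1-1/u)$. On the unit disc, $\ell_0$ and $\ell_1$ are square integrable and have real part at most $\log2$. Taylor's formula therefore gives
$$\operatorname{Re}c(\alpha)=\alpha\int_{|u|<1}\bigl(\log|1-u|-\log|u|\bigr)\,du+O(\alpha^2)=\frac\pi2\,\alpha+O(\alpha^2).$$
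Here $\log|1-u|$ integrates to $0$ by the mean value property, and $-\log|u|$ integrates to $\pi/2$.

Next, $\mathbb E|S_n|^2=n$. Applying (5) to $u=|S_n|/\sqrt n$ and using (2), we get $\mathbb E|S_n/\sqrt n|^{2+\alpha}=1+O(\alpha)$. Hence
$$n^{-\alpha/2}\operatorname{Re}\,\mathbb E\int_D(P-Z_0)\,dz=\frac\pi2\,\alpha n+O(\alpha^2n). \tag{B}$$

### Step 3. Compare the two

Put $U=1-e^{2\pi i\alpha I}$ and $V=n^{-\alpha/2}P$. Then
$$VU=n^{-\alpha/2}(P-Z_n),\qquad F(\alpha)=\operatorname{Re}\,\mathbb E\int_DU\,dz=\tfrac12\|U\|^2 .$$
By (A) and (B),
$$\operatorname{Re}\,\mathbb E\int_DVU\,dz=\frac\pi2\,\alpha n+O\bigl(\alpha^2n+\alpha n^{1-\alpha/2}\bigr).$$

It remains to replace $V$ by $1$. The function $U$ vanishes unless $|z|\le M$, and in that case $|W_n|\le2M$. Also $V=u^\alpha$ for $u=|z|(1-S_n/z)/\sqrt n$, which has modulus $|W_n|/\sqrt n$. So (5) and (2) give
$$\mathbb E\int_{|z|\le M}|V-1|^2\,dz\le C\alpha^2\,\mathbb E\int_{|w|\le2M}\Bigl(\frac{|w|}{\sqrt n}+\frac{\sqrt n}{|w|}\Bigr)dw\le C\alpha^2\,\mathbb E\Bigl(\frac{M^3}{\sqrt n}+M\sqrt n\Bigr)\le C\alpha^2n .$$
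By Cauchy–Schwarz, $\bigl|\mathbb E\int_D(V-1)U\,dz\bigr|\le C\alpha\sqrt{nF(\alpha)}$. Therefore
$$\Bigl|F(\alpha)-\frac\pi2\,\alpha n\Bigr|\le C\alpha\sqrt{nF(\alpha)}+C\alpha^2n+C\alpha n^{1-\alpha/2}. \tag{6}$$

The first term on the right is at most $\frac12F(\alpha)+\frac12C^2\alpha^2n$. Since $F(\alpha)$ is finite, (6) implies $F(\alpha)=O(\alpha n)$. That first term is then $O(\alpha^{3/2}n)$, and (6) proves the lemma. ∎

## 4. Proof of Lemma 2

We use the standard concentration bound
$$\mathbb P(S_k-S_j\in Q)\le\frac C{1+k-j}\qquad(j\le k) \tag{7}$$
for axis-parallel unit squares $Q$. For simple random walk, the sum and the difference of the two coordinates are independent $\pm1$ walks, so (7) follows from $2^{-m}\binom m{\lfloor m/2\rfloor}\le C/\sqrt m$. The general case is proved in Section 5.

Let $\theta_j=\operatorname{Arg}(1-X_j/W_{j-1})$ and $\Theta=\sum_{j=1}^n\theta_j$. By (4), $|\Theta-2\pi I|\le\pi$. Since $I$ is an integer, this gives $\pi|I|\le|\Theta|$. It therefore suffices to bound $\|\Theta\|^2$.

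Put $d_j(w)=\mathbb E\operatorname{Arg}(1-X_j/w)$ and $h(w)=(1+|w|)^{-3}$. Then
$$|\operatorname{Arg}(1-X_j/w)|\le\frac C{1+|w|},\qquad |d_j(w)|\le Ch(w).$$
For $|w|\le2b$, both bounds hold because $|\operatorname{Arg}|\le\pi$. For $|w|>2b$, they follow from the power series of the logarithm, whose first two terms have mean zero by (1).

Now write
$$\Theta=\sum_{j=1}^n\bigl(\theta_j-d_j(W_{j-1})\bigr)+\sum_{j=1}^nd_j(W_{j-1}).$$
For fixed $z$, the terms of the first sum are martingale differences, and so are orthogonal. The squared norm of this sum is therefore at most
$$\sum_{j=1}^n\|\theta_j\|^2\le Cn\int_{|w|\le2bn}\frac{dw}{(1+|w|)^2}\le Cn\log n .$$

For the second sum, tile the plane by unit squares $Q$. Since $\sum_Q\sup_Qh<\infty$, the bound (7) gives
$$\mathbb E\,h\bigl(w-(S_k-S_j)\bigr)\le \frac{C}{1+k-j}\qquad\text{for all }w .$$
Expand the square of the sum and substitute $w=z-S_j$ in the term $h(W_j)h(W_k)$. The squared norm of the second sum is then at most
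$$C\sum_{0\le j\le k<n}\int_{\mathbb C}h(w)\,\mathbb E\,h\bigl(w-(S_k-S_j)\bigr)\,dw\le C\sum_{0\le j\le k<n}\frac1{1+k-j}\le Cn\log n .$$
This proves the lemma. ∎

The proof of the Schapira–Young theorem is now complete.

## 5. General steps

**Proof of (7) under (1).** Identify $\mathbb C$ with $\mathbb R^2$ and let $B=[-1/b,1/b]^2$. For $\xi\in B$ we have $\mathbb E(\xi\cdot X_l)^2=|\xi|^2/2$, so Taylor's formula gives
$$\bigl|\mathbb Ee^{i\xi\cdot X_l}\bigr|\le1-\frac{|\xi|^2}4+\frac{b|\xi|^3}{12}\le e^{-|\xi|^2/8}.$$
Consider the function
$$K(x)=\prod_{r=1}^2\Bigl(\frac{\sin(x_r/2b)}{x_r/2b}\Bigr)^2 .$$
It is nonnegative, and it is at least $\frac12$ on $[-1,1]^2$. It is also the characteristic function of a product of two triangular densities, which is supported on $B$ and bounded by $b^2$. If $q$ is the centre of $Q$, it follows that
$$\mathbb P(S_k-S_j\in Q)\le2\,\mathbb EK(S_k-S_j-q)\le2b^2\int_Be^{-(k-j)|\xi|^2/8}\,d\xi\le\frac C{1+k-j}.$$
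This proves (7). ∎

The Theorem covers the other two lattices treated in [SY], taken with unit edges. For the triangular lattice, $X_j$ is a uniform sixth root of unity. For the honeycomb lattice, $X_j$ is $(-1)^j$ times a uniform cube root of unity. An arbitrary covariance is handled by a linear change of variables.

**Corollary.** *If the steps are i.i.d., bounded and centred, with nonsingular covariance matrix $\Sigma$, then*
$$\mathbb E\int_{\mathbb R^2}|I_n(z)|\,dz=\frac{\sqrt{\det\Sigma}}{\pi}\,n\log\log n+O(n),$$
*where the implied constant depends on the step distribution.*

**Proof.** The linear map $(2\Sigma)^{-1/2}$ sends the walk to one satisfying (1). It preserves indices and multiplies areas by $1/(2\sqrt{\det\Sigma})$. ∎

## References

These are cited for context and credit. The proofs above do not depend on them.

- [Be] C. Bélisle, *Windings of random walks*, Ann. Probab. 17 (1989), 1377–1402.
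- [Bu] T. Budd, *Winding of simple walks on the square lattice*, J. Combin. Theory Ser. A 172 (2020), 105191; arXiv:1709.04042.
- [CDO] A. Comtet, J. Desbois and S. Ouvry, *Winding of planar Brownian curves*, J. Phys. A 23 (1990), 3563–3572.
- [DW] D. Denisov and V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015), 992–1044.
- [E] C.-G. Esseen, *On the Kolmogorov–Rogozin inequality for the concentration function*, Z. Wahrsch. Verw. Gebiete 5 (1966), 210–216.
- [Sa] I. Sauzedde, *Lévy area without approximation*, arXiv:2101.03992.
- [SY] B. Schapira and R. Young, *Windings of planar random walks and averaged Dehn function*, Ann. Inst. H. Poincaré Probab. Statist. 47 (2011), 130–147; arXiv:0807.2192.
- [S1] F. Spitzer, *Some theorems concerning 2-dimensional Brownian motion*, Trans. Amer. Math. Soc. 87 (1958), 187–197.
- [S2] F. Spitzer, *Electrostatic capacity, heat flow, and Brownian motion*, Z. Wahrsch. Verw. Gebiete 3 (1964), 110–121.
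- [vBE] B. von Bahr and C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965), 299–303.
- [W] W. Werner, *Sur les points autour desquels le mouvement brownien plan tourne beaucoup*, Probab. Theory Related Fields 99 (1994), 111–144.
- [Z] A. Yu. Zaitsev, *Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments*, ESAIM Probab. Statist. 2 (1998), 41–108.
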